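\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\wH}{\widetilde H}
\newcommand{\wG}{\widetilde G}

\begin{document}

\title[Spheres and hyperelliptic four-manifolds: a short proof]
{Spheres and hyperelliptic four-manifolds defined by vector-colorings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coloring $\Lambda$ of the facets of a simple $n$-polytope $P$ by vectors spanning $\Z_2^r$
defines a space $N(P,\Lambda)$ glued from $2^r$ copies of $P$. N.~Erokhovets proved that for
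$n\leqslant 4$ this space is a sphere exactly when the colors cut $\partial P$ in the standard
pattern $\CC(n,r)$. From this he derived a classification of the hyperelliptic involutions in
$\Z_2^r$ and the list of four-dimensional product geometries in which they occur. We give a short
self-contained proof of these three results. The sphere criterion is obtained from one explicit
cycle modulo $2$ and from repeatedly cutting the space in half. Apart from cellular homology, its
proof uses only the classification of compact curves and surfaces and Alexander's theorem on
polyhedral $2$-spheres in $S^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the following question: {\it when is a space glued from copies of a colored
polytope a sphere, and when does it become a sphere after taking the quotient by an involution?}
In dimensions up to four N.~Erokhovets answered it in \cite{E24b}. Our aim is a simpler proof of
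the three main results of that paper.

We keep the terminology of \cite{E24a,E24b}. The sign $\simeq$ stands for homeomorphism of spaces
and for equivalence of complexes, and $[r]=\{1,\dots,r\}$. Let $P$ be a simple convex
$n$-polytope with facets $F_1,\dots,F_m$. Unless stated otherwise, $n\geqslant 2$. (A segment
gives a circle exactly when both its colors are nonzero.)

\begin{definition}
A {\it vector-coloring of rank $r$} assigns to each facet $F_i$ a {\it color}
$\Lambda_i\in\Z_2^r$, so that the colors span $\Z_2^r$. It defines the space
$$
N(P,\Lambda)=P\times\Z_2^r/\sim,\qquad
(p,a)\sim(p,b)\ \text{ if }\ a-b\in\langle\Lambda_i\colon p\in F_i\rangle .
$$
We write $[p,a]$ for its points and $\pi\colon N(P,\Lambda)\to P$ for the projection. The coloring
is {\it linearly independent} if the $n$ facets at each vertex carry $n$ linearly independent
vectors.
\end{definition}

This space is the quotient of the real moment-angle manifold $\R\mathcal Z_P$ of \cite{DJ91} by the
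subgroup $H=\operatorname{Ker}(\Z_2^m\to\Z_2^r,\ e_i\mapsto\Lambda_i)$. The group $\Z_2^r$ acts on it
by translations in the second factor. For $\tau\ne0$ we have
$N(P,\Lambda)/\langle\tau\rangle=N(P,\Lambda_\tau)$, where $\Lambda_\tau$ is $\Lambda$ reduced
modulo~$\tau$. If $N(P,\Lambda)$ is a closed manifold and this quotient is homeomorphic to $S^n$,
the involution $\tau$ is called {\it hyperelliptic}.

\begin{definition}
Let $c$ be any coloring of the facets of $P$. The union of all facets of one color is a
{\it color class}. The {\it facets} of the complex $\CC(P,c)$ are the connected components of the
color classes, and its faces are the components of intersections of facets. For
$1\leqslant r\leqslant n+1$ put
$$
D=\{x\in S^n\subset\R^{n+1}\colon x_1,\dots,x_r\geqslant0\},\qquad D_i=D\cap\{x_i=0\}.
$$
We write $\CC(P,c)\simeq\CC(n,r)$ if some homeomorphism $P\to D$ takes the facets of $\CC(P,c)$
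bijectively to $D_1,\dots,D_r$.
\end{definition}

The {\bf first main result} (Theorem~\ref{th:sphere}; see \cite[Section 3]{E24b}, and
\cite[Theorem 10.1]{E24a} for $n=3$) says that {\it for $n\leqslant4$ one has
$N(P,\Lambda)\simeq S^n$ if and only if $\CC(P,\Lambda)\simeq\CC(n,r)$.} The proof in \cite{E24b}
finds $\pi_1(N(P,\Lambda))$ from Armstrong's theorem \cite{A65} and the simple connectivity of
Davis' space \cite{D83}. It also uses the manifold criterion of \cite[Theorem 5.1]{E24a}, the
cohomology formula of Choi and Park \cite{CP17}, the orientability of faces, and an inspection of
the possible pairs $(n,r)$. We replace these by two observations.
\begin{itemize}
\item The preimage of a color class is a cycle modulo $2$. In a sphere it bounds, and this makes
the distinct colors linearly independent.
\item Then the preimage of each color class cuts the sphere into two equal halves, and the sphere
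folds onto either half. So the halves are acyclic, the cut is a homology sphere, and the argument
can be repeated inside the cut.
\end{itemize}
As a by-product, it is enough to assume that $N(P,\Lambda)$ has the homology of $S^n$ modulo $2$.

In dimension three A.D.~Mednykh and A.Yu.~Vesnin built hyperelliptic manifolds from Hamiltonian
subgraphs of right-angled polytopes \cite{M90,VM99}. The {\bf second main result}
(Theorem~\ref{th:ham}; see \cite[Subsection 4.6]{E24b}) says that {\it for $n\leqslant4$ the
hyperelliptic involutions in $\Z_2^r$ correspond bijectively to the proper Hamiltonian
$\CC(n,r-1)$-subcomplexes of $\CC(P,\Lambda)$ inducing~$\Lambda$.} The {\bf third main result}
(Theorem~\ref{th:geom}; see \cite[Subsection 4.7]{E24b}) says that {\it such involutions occur for
linearly independent colorings of compact right-angled polytopes in exactly six of the ten
four-dimensional products of spherical, Euclidean and hyperbolic geometries.} We prove both without
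the structure theory of faces of Hamiltonian subcomplexes developed in \cite{E24b}, and we check
the examples that are products by a single test.

Several ideas come from earlier work. It is classical that a reflection of a simply connected
manifold separates it (see \cite[Theorem 2.8]{AKLM07}), and Lemma~\ref{lem:basis} is a cellular
version of this fact. Folding onto a half is a standard tool for reflection groups
\cite{D83,D08}. Lemma~\ref{lem:half} is in the spirit of Smith theory and of Yu's theorem on
acyclic faces of equivariantly formal $2$-torus manifolds \cite{Y22}. Lemma~\ref{lem:corner} and
the easy direction of Theorem~\ref{th:sphere} are from \cite{E24a}. From \cite{E24b} we take the
use of a Schoenflies theorem followed by coning, the Mayer--Vietoris passage from unions to
intersections, the statement of Lemma~\ref{lem:tree}, the polytopes serving as examples, and the
vertex count in Proposition~\ref{prop:no}. The product of two pentagons also appears in
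\cite{M24}, and a related merging of facets is used in \cite{LM26}. None of these works is needed
in the proofs below.

Section~\ref{sec:hom} contains the two observations, which hold for all $n$.
Section~\ref{sec:crit} completes the proof of the first main result. The second and the third are
proved in Subsections~\ref{ssec:inv} and~\ref{ssec:geom}, after the definitions in
Subsection~\ref{ssec:ham}.

\section{Homology spheres among $N(P,\Lambda)$}\label{sec:hom}

Homology is taken with coefficients in $\Z_2$. By a {\it homology $d$-sphere} we mean a finite cell
complex, not necessarily a manifold, with the homology of $S^d$. Here $S^{-1}=\varnothing$ and
$\wH_{-1}(\varnothing)=\Z_2$. In particular, acyclic spaces are nonempty.

Write $N=N(P,\Lambda)$. The images $[E,a]$ of the sets $E\times\{a\}$, where $E$ is a face of $P$,
are the closed cells of a regular cell structure on $N$. The boundary of $[E,a]$ is the sum of the
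cells $[E',a]$ over the facets $E'$ of $E$.

\begin{lemma}\label{lem:basis}
Let $n\geqslant1$. If $N$ is a homology $n$-sphere, then the distinct colors form a basis of
$\Z_2^r$.
\end{lemma}
\begin{proof}
An $n$-chain is a function $f\colon\Z_2^r\to\Z_2$. The coefficient of $[F_i,a]$ in $\partial f$ is
$f(a)+f(a+\Lambda_i)$ if $\Lambda_i\ne0$, and is $f(a)$ if $\Lambda_i=0$. Since the colors span, a
nonzero $n$-cycle is identically $1$. Such a cycle exists, so no color is zero. This settles the
case $n=1$, where there are at most two colors.

Let $n\geqslant2$. Fix a color $v$, and let $z$ be the sum of all $(n-1)$-cells over the facets of
color $v$. An $(n-2)$-cell $[F_i\cap F_j,a]$ with $\Lambda_i=v$ lies in exactly two of them. These
are $[F_i,a]$ and $[F_j,a]$ if $\Lambda_j=v$, and $[F_i,a]$ and $[F_i,a+\Lambda_j]$ otherwise. So
$z$ is a cycle, and $z=\partial f$ for some $f$. This means that adding $v$ to the argument always
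changes the value of $f$, while adding any other color never does. Hence $v$ is not a sum of other
colors.
\end{proof}

For a coloring with color classes $G_1,\dots,G_r$ and for $I\subset[r]$ put
$$
G_I=\bigcap_{i\in I}G_i,\qquad G_\varnothing=P .
$$
This is a union of faces of $P$ of dimension at most $n-|I|$.

\begin{lemma}\label{lem:half}
Let $N$ be a homology $n$-sphere, and let $G_1,\dots,G_r$ be the classes of its colors
$e_1,\dots,e_r$. Then $1\leqslant r\leqslant n+1$, the set $G_I$ is acyclic for every $I\ne[r]$,
and $G_{[r]}$ is a homology $(n-r)$-sphere.
\end{lemma}
\begin{proof}
We use coordinates in the basis $e_1,\dots,e_r$. Put $N_I=\pi^{-1}(G_I)$, so that
$N_\varnothing=N$. Suppose that $N_I$ is a homology $d$-sphere, where $d=n-|I|\geqslant0$, and let
$j\notin I$. The halves
$$
Y=\{[p,a]\colon p\in G_I,\ a_j=0\}\qquad\text{and}\qquad Y'=Y+e_j
$$
are homeomorphic, their union is $N_I$, and their intersection is $N_{I\cup\{j\}}$.

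The fold $[p,a]\mapsto[p,a+a_je_j]$ retracts $N_I$ onto $Y$, so $\wH_k(Y)=0$ for $k\ne d$. Since
$Y\cap Y'$ has no $d$-cells, the Mayer--Vietoris sequence embeds $\wH_d(Y)\oplus\wH_d(Y')$ in
$\wH_d(N_I)=\Z_2$. The two summands are isomorphic, so both vanish. Thus $Y$ and $Y'$ are acyclic,
and the same sequence shows that $N_{I\cup\{j\}}$ is a homology $(d-1)$-sphere. Also $G_I$ is
acyclic, because $p\mapsto[p,0]$ and $\pi$ make it a retract of $Y$.

By induction on $|I|$ this applies to all $I\ne[r]$ with $|I|\leqslant n$. If $r>n$, take $|I|=n$.
Then $N_I$ is a homology $0$-sphere consisting of $2^{r-n}|G_I|$ points, so $r=n+1$. Hence all
$I\ne[r]$ have been covered, and $G_{[r]}\simeq N_{[r]}$ is a homology $(n-r)$-sphere. Finally,
$r\geqslant1$ since the colors are nonzero.
\end{proof}

\section{Recognizing the sphere in dimensions $n\leqslant4$}\label{sec:crit}

\begin{lemma}\label{lem:corner}
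For any coloring of $P$, each nonempty $G_I$ is a compact piecewise linear manifold of dimension
$n-|I|$ with boundary $\bigcup_{j\notin I}G_{I\cup\{j\}}$.
\end{lemma}
\begin{proof}
Near any point $P$ is affinely an orthant $\R^l_{\geqslant0}\times\R^{n-l}$. Group the first $l$
coordinates by the colors of the corresponding facets, and apply to each group the map
$$
(y_1,\dots,y_t)\mapsto(\min\nolimits_s y_s,\ y_2-y_1,\dots,y_t-y_1).
$$
It is a piecewise linear homeomorphism $\R^t_{\geqslant0}\to\R_{\geqslant0}\times\R^{t-1}$ taking
the union of the $t$ facets to $\{0\}\times\R^{t-1}$. In the new coordinates $P$ is again an
orthant, and the color classes through the point are its facets.
\end{proof}

We need two classical facts. First, in dimensions at most $2$ a compact acyclic manifold is a disk,
and a closed manifold that is a homology sphere is a sphere. The second is the following theorem.

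\begin{theorem}[Alexander \cite{A24}]\label{th:alex}
A polyhedral $2$-sphere in a piecewise linear $3$-sphere has two complementary components, and the
closure of each is a $3$-disk.
\end{theorem}

\begin{proposition}\label{prop:std}
Let $n\leqslant4$, and let $c$ be a coloring of $P$ in $r\leqslant n+1$ colors. If $G_I$ is acyclic
for all $I\ne[r]$ and $G_{[r]}$ is a homology $(n-r)$-sphere, then $\CC(P,c)\simeq\CC(n,r)$.
\end{proposition}
\begin{proof}
Put $D_I=\bigcap_{i\in I}D_i$ and $D_\varnothing=D$. Then $D_{[r]}=S^{n-r}$, and for $I\ne[r]$ the
set $D_I$ is an $(n-|I|)$-disk with boundary $\bigcup_{j\notin I}D_{I\cup\{j\}}$. We build a
homeomorphism $h\colon P\to D$ with $h(G_I)=D_I$ by descending induction on $|I|$.

The set $G_{[r]}$ is $\partial P$ if $r=1$, and otherwise it is empty or a closed manifold of
dimension at most $2$. So there is a homeomorphism $G_{[r]}\to D_{[r]}$.

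Let $I\ne[r]$. By Lemma~\ref{lem:corner}, $h$ already maps $\partial G_I$ homeomorphically onto
$\partial D_I$. We claim that $G_I$ is a disk. This is clear if $I=\varnothing$ or
$\dim G_I\leqslant2$. In the only other case $G_I$ is a connected $3$-dimensional submanifold of
$\partial P\simeq S^3$ bounded by a polyhedral $2$-sphere, and Theorem~\ref{th:alex} applies. Now
extend $h$ to a homeomorphism $G_I\to D_I$ by coning. The sets $G_I\setminus\partial G_I$ partition
$P$, and the sets $D_I\setminus\partial D_I$ partition $D$, so the extensions fit together to a
homeomorphism.

The sets $G_i\simeq D_i$ are connected, so they are the facets of $\CC(P,c)$.
\end{proof}

\begin{theorem}\label{th:sphere}
Let $\Lambda$ be a vector-coloring of rank $r$ of a simple $n$-polytope $P$, where $n\leqslant4$.
The following conditions are equivalent:
\begin{enumerate}
\item $N(P,\Lambda)\simeq S^n$;
\item $N(P,\Lambda)$ has the homology of $S^n$ modulo $2$;
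\item $\CC(P,\Lambda)\simeq\CC(n,r)$.
\end{enumerate}
For every $n$, condition {\rm(3)} implies {\rm(1)} and implies that the $r$ facets of
$\CC(P,\Lambda)$ are colored by a basis.
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Lemmas~\ref{lem:basis} and~\ref{lem:half} and
Proposition~\ref{prop:std} show that (2) implies (3).

Assume (3), and let $h=(h_1,\dots,h_{n+1})\colon P\to D$ be an equivalence. The colors $e_i$ of the
$r$ facets $h^{-1}(D_i)$ span $\Z_2^r$, so they form a basis. In this basis
$$
[p,a]\mapsto\bigl((-1)^{a_1}h_1(p),\dots,(-1)^{a_r}h_r(p),h_{r+1}(p),\dots,h_{n+1}(p)\bigr)
$$
is a continuous bijection $N(P,\Lambda)\to S^n$, and hence a homeomorphism.
\end{proof}

In particular, the complex in (3) determines $\Lambda$ up to a change of basis. So for
$n\leqslant4$ the subgroups $H\subset\Z_2^m$ of rank $m-r$ with $\R\mathcal Z_P/H\simeq S^n$ are in
bijection with the complexes $\CC(P,c)\simeq\CC(n,r)$.

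\begin{remark}
Lemma~\ref{lem:half} also gives the necessary condition stated in \cite{E24b} for general $n$. Let
$N\simeq S^n$, let $\omega_1,\dots,\omega_k\subset[r]$ be disjoint and nonempty, and put
$X_k=\bigcap_{s\leqslant k}\bigcup_{i\in\omega_s}G_i$. Suppose the $\omega_s$ do not cover $[r]$.
Then $X_k$ is a union of sets $G_I$ all of whose intersections are acyclic, so it is acyclic. By
Lemma~\ref{lem:corner}, applied after merging the colors in each $\omega_s$, it is an
$(n-k)$-manifold. Being acyclic modulo $2$, it is orientable and rationally acyclic. If the
$\omega_s$ cover $[r]$, then $X_k=\partial X_{k-1}$ (with $X_0=P$) is a rational homology
$(n-k)$-sphere by Lefschetz duality.
\end{remark}

\section{Hyperelliptic manifolds among $N(P,\Lambda)$}

\subsection{Hamiltonian subcomplexes and induced colorings}\label{ssec:ham}

\begin{definition}
If a coloring $c'$ is obtained from $c$ by merging colors, then $C=\CC(P,c')$ is a {\it subcomplex}
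of $\CC(P,c)$. It is {\it proper} if $C\ne\CC(P,c)$, and it is a {\it $\CC(n,k)$-subcomplex} if
$C\simeq\CC(n,k)$. It is {\it Hamiltonian} if for each $q$ the $q$-skeleton of $\CC(P,c)$ lies in
the $(q+1)$-skeleton of $C$. In other words, a point lying in $l$ facets of $\CC(P,c)$ must lie in
at least $l-1$ facets of $C$.
\end{definition}

Note that the number of facets of $\CC(P,c)$ through a point equals the number of colors at that
point. When intersecting facets of $P$ always have different colors, we write $\partial P$ for
$\CC(P,c)$.

\begin{lemma}\label{lem:tree}
Let $\wG$ be a facet of a Hamiltonian $\CC(n,k)$-subcomplex of $\CC(P,c)$, where
$(n,k)\ne(2,1)$. Join two facets of $\CC(P,c)$ lying in $\wG$ by an edge if they intersect. The
resulting graph is a tree.
\end{lemma}
\begin{proof}
The set $\wG$ is a disk or a sphere of dimension at least $2$. So the graph is connected and
$H_1(\wG)=0$. Deleting any edge from a spanning tree splits the facets into two groups with
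connected unions $A$ and $B$. By the Mayer--Vietoris sequence $A\cap B$ is connected. Since the
subcomplex is Hamiltonian, no three facets in $\wG$ have a common point. So $A\cap B$ is the
disjoint union of the intersections $G\cap G'$ over all edges $GG'$ between the two groups. Hence
the deleted edge is the only such edge, and the graph equals its spanning tree.
\end{proof}

\begin{construction}\label{con:ind}
Let $C\subset\CC(P,c)$ be a proper Hamiltonian $\CC(n,k)$-subcomplex with facets
$\wG_1,\dots,\wG_k$, and let $e_1,\dots,e_k,\tau$ be a basis of $\Z_2^{k+1}$. Color the facets of
$\CC(P,c)$ lying in $\wG_i$ by $e_i$ and $e_i+\tau$, so that intersecting facets get different
colors. By Lemma~\ref{lem:tree} this is possible whenever $(n,k)\ne(2,1)$. The result is a
vector-coloring $\Lambda$ with $\CC(P,\Lambda)=\CC(P,c)$. It has rank $k+1$ because $C$ is proper,
and it is unique up to a change of basis. We say that $C$ {\it induces} $\Lambda$.

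At any point at most one pair $e_i$, $e_i+\tau$ is present, so the distinct colors there are
linearly independent. In particular, if $\CC(P,c)=\partial P$, then $\Lambda$ is linearly
independent.
\end{construction}

\subsection{Hyperelliptic involutions}\label{ssec:inv}
The next statement is one direction of \cite[Theorem 5.1]{E24a}. It is Lemma~\ref{lem:basis}
applied to a link.

\begin{corollary}\label{cor:loc}
If $N=N(P,\Lambda)$ is a closed topological manifold, then the distinct colors at any point of $P$
are linearly independent.
\end{corollary}
\begin{proof}
It suffices to consider a vertex $p$. Near $p$ the polytope is a cone over $\Delta^{n-1}$. The
facets of this simplex inherit a vector-coloring $\Lambda'$ with values in the span of the colors
at $p$. A neighbourhood of $[p,0]$ in $N$ is a cone over $L=N(\Delta^{n-1},\Lambda')$. So
$\wH_k(L)\cong H_{k+1}(N,N\setminus\{[p,0]\})$, and $L$ is a homology $(n-1)$-sphere. Now apply
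Lemma~\ref{lem:basis}.
\end{proof}

\begin{theorem}\label{th:ham}
Let $\Lambda$ be a vector-coloring of rank $r$ such that $N(P,\Lambda)$ is a closed topological
manifold. Each proper Hamiltonian $\CC(n,r-1)$-subcomplex $C\subset\CC(P,\Lambda)$ inducing
$\Lambda$ determines a hyperelliptic involution $\tau_C\in\Z_2^r\setminus\{0\}$. For $n\leqslant4$
the map $C\mapsto\tau_C$ is a bijection onto the set of all hyperelliptic involutions in
$\Z_2^r\setminus\{0\}$.
\end{theorem}
\begin{proof}
Let $C$ induce $\Lambda$, and let $\tau_C$ be the vector $\tau$ of Construction~\ref{con:ind}. It
is the sum of the two colors on any facet of $C$ that carries two colors, so it is determined by
$C$ and $\Lambda$. We have $C=\CC(P,\Lambda_{\tau_C})$. Hence the map $C\mapsto\tau_C$ is injective,
and $\tau_C$ is hyperelliptic by the last assertion of Theorem~\ref{th:sphere}.

Now let $n\leqslant4$, let $\tau$ be hyperelliptic, and put $C=\CC(P,\Lambda_\tau)$. By
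Theorem~\ref{th:sphere}, $C\simeq\CC(n,r-1)$ and its facets $\wG_i$ are colored by a basis of
$\Z_2^r/\langle\tau\rangle$. Lift this basis to $e_1,\dots,e_{r-1}\in\Z_2^r$. On $\wG_i$ the
coloring $\Lambda$ takes only the values $e_i$ and $e_i+\tau$. The subcomplex $C$ is proper, since
$\Lambda$ has at least $r$ colors. It is Hamiltonian, since by Corollary~\ref{cor:loc} any $l$
distinct colors at a point are independent, and so span a space of dimension at least $l-1$ modulo
$\tau$. Thus $C$ induces $\Lambda$, and $\tau=\tau_C$.
\end{proof}

\subsection{Geometric hyperelliptic four-manifolds}\label{ssec:geom}
Let $\mathbb X$ be a product of spheres $\mathbb S^d$ and hyperbolic spaces $\mathbb L^d$ with
$d\geqslant2$, and of Euclidean spaces $\R^d$. As in \cite{E24b}, a {\it right-angled polytope} in
$\mathbb X$ is a product of compact right-angled polytopes in the factors. For a linearly
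independent coloring of such a polytope, $N(P,\Lambda)$ is a closed manifold modelled on
$\mathbb X$ (the construction of Vesnin \cite{V87}).

To find examples we use the following test. Put $U_J=\bigcup_{j\in J}G_j$.

\begin{lemma}\label{lem:test}
Let $c$ be a coloring of a simple $4$-polytope $P$ in five colors. If $U_J$ is acyclic for every
nonempty $J\subsetneq[5]$, then $\CC(P,c)\simeq\CC(4,5)$.
\end{lemma}
\begin{proof}
We show by induction on $|I|$ that $G_I\cap U_J$ is acyclic whenever $J\ne\varnothing$ and
$I\sqcup J\ne[5]$. The case $I=\varnothing$ is the hypothesis. The set $G_{I\cup\{i\}}\cap U_J$ is
the intersection of $G_I\cap U_{\{i\}}$ and $G_I\cap U_J$, whose union is $G_I\cap U_{J\cup\{i\}}$.
So the inductive step follows from the Mayer--Vietoris sequence. Taking $|J|=1$, we see that all
$G_I$ with $I\ne[5]$ are acyclic. Also $G_{[5]}=\varnothing$, and Proposition~\ref{prop:std}
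applies.
\end{proof}

Let $P_q$ denote a $q$-gon. The table lists colors of the facets of the two factors of
$P=P'\times P''$, in cyclic order for polygons. Each facet of $P$ takes the color of the
corresponding facet of a factor.
$$
\begin{array}{l|l|l}
P'\times P'' & \text{colors of }P' & \text{colors of }P''\\ \hline
\Delta^3\times\Delta^1 & 1,2,3,4 & 4,5\\
\Delta^2\times P_q,\ q\geqslant3 & 1,2,3 & 3,4,5,\dots,5\\
P_5\times P_5 & 1,2,3,4,5 & 1,3,5,2,4
\end{array}
$$

\begin{proposition}\label{prop:yes}
Each of these colorings defines a proper Hamiltonian $\CC(4,5)$-subcomplex of $\partial P$.
\end{proposition}
\begin{proof}
Let $J\subsetneq[5]$ be nonempty. We have $U_J=(U'_J\times P'')\cup(P'\times U''_J)$, where
$U'_J\subset\partial P'$ and $U''_J\subset\partial P''$ are the unions of the facets with colors in
$J$. If $U'_J$ is a disk, then $P'$ deformation retracts onto it, so $U_J$ deformation retracts
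onto the disk $U'_J\times P''$. The same holds with the factors exchanged. So to apply
Lemma~\ref{lem:test} it is enough to find a disk in one factor.

In the first two rows a factor gives a disk unless $J$ contains all or none of its colors. This
cannot happen for both factors, because they share a color and together use all five. In the last
row any two colors are adjacent in exactly one of the pentagons. Since $J$ or its complement has at
most two elements, $J$ gives an arc in at least one pentagon. Thus $\CC(P,c)\simeq\CC(4,5)$.

The subcomplex is proper since $m>5$. To see that it is Hamiltonian, it suffices to find three
colors at each vertex. In the first row they come from $\Delta^3$. In the second row two come from
$\Delta^2$, and the third is $4$ or $5$. In the last row the two pentagons contribute two different
pairs of colors.
\end{proof}

For the obstruction, write $f_i$ for the number of $i$-faces of $P$, and $|E|$ for the number of
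vertices of a $2$-face $E$.

\begin{proposition}\label{prop:no}
Let $P$ be a simple $4$-polytope with a Hamiltonian $\CC(4,k)$-subcomplex $C\subset\partial P$. Then
$P$ has a triangular or quadrangular $2$-face. If $P=Q\times\Delta^1$, then it has a triangular
$2$-face.
\end{proposition}
\begin{proof}
Call a $2$-face $F_i\cap F_j$ {\it defining} if $F_i$ and $F_j$ lie in the same facet of $C$. The
defining faces are the edges of the $k$ trees of Lemma~\ref{lem:tree}, so there are $m-k$ of them.
A vertex of $P$ lies either in three facets of $C$ and in exactly one defining face, or in four
facets of $C$ and in no defining face. So $k\geqslant3$, and the number $V$ of vertices of the
second kind is $0$, $2$, $5$ for $k=3$, $4$, $5$. Hence for any $q$
\begin{equation}\label{eq:count}
\sum_{E\text{ defining}}(|E|-q)=(f_0-qm)+(qk-V).
\end{equation}

Since $f_1=2f_0$, Euler's formula gives $f_2=f_0+m$. Each vertex lies in six $2$-faces, so the sum
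of $|E|-5$ over all $2$-faces is $6f_0-5f_2=f_0-5m$. By \eqref{eq:count} with $q=5$, the sum over
the non-defining faces is $V-5k<0$. So one of them has $|E|\leqslant4$.

If $P=Q\times\Delta^1$, then $Q$ has $m-2$ facets and $2m-8$ vertices, so $f_0=4m-16$. For $q=4$
the right side of \eqref{eq:count} is $4k-V-16\in\{-4,-2,-1\}$. So some defining face is a triangle.
\end{proof}

\begin{theorem}\label{th:geom}
Each of the geometries
$$
\mathbb S^4,\quad \mathbb S^3\times\R,\quad \mathbb S^2\times\mathbb S^2,\quad
\mathbb S^2\times\R^2,\quad \mathbb S^2\times\mathbb L^2,\quad \mathbb L^2\times\mathbb L^2
$$
contains a right-angled polytope $P$ with a linearly independent vector-coloring $\Lambda$, induced
by a Hamiltonian $\CC(4,r-1)$-subcomplex, such that $N(P,\Lambda)$ has a hyperelliptic involution
in $\Z_2^r$. In the geometries
$$
\R^4,\quad \mathbb L^4,\quad \mathbb L^3\times\R,\quad \mathbb L^2\times\R^2
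$$
no linearly independent vector-coloring of a right-angled polytope has a hyperelliptic involution
in $\Z_2^r$.
\end{theorem}
\begin{proof}
The simplex $\Delta^d$ is right-angled in $\mathbb S^d$. Coloring $\Delta^4$ by a basis
$e_1,\dots,e_5$ gives $S^4\subset\R^3\times\mathbb C$, and $e_4+e_5$ acts on it by
$(x,z)\mapsto(x,-z)$. The quotient is the join $S^2*(S^1/\pm1)\simeq S^4$, and by
Theorem~\ref{th:ham} the coloring is induced by a Hamiltonian subcomplex. The polygons $P_3$, $P_4$
and $P_5$ are right-angled in $\mathbb S^2$, $\R^2$ and $\mathbb L^2$ respectively. So the other
five geometries of the first list are covered by Proposition~\ref{prop:yes},
Construction~\ref{con:ind} and Theorem~\ref{th:ham}.

For the second list, a hyperelliptic involution would give a Hamiltonian $\CC(4,r-1)$-subcomplex of
$\CC(P,\Lambda)=\partial P$ by Theorem~\ref{th:ham}. In $\mathbb L^4$ every $2$-face of $P$ is a
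right-angled hyperbolic polygon, and so has at least five vertices. In the other three geometries
$P=Q\times\Delta^1$, because a right-angled Euclidean polytope is a box, and every $2$-face is a
rectangle or a right-angled hyperbolic polygon. Both cases contradict
Proposition~\ref{prop:no}.
\end{proof}

\end{document}
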